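# Coherent versus coincident detection of inspiraling binaries: the best possible performance of each strategy for an arbitrary network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent searches for inspiraling binaries have been found to outperform particular coincidence rules. We determine how they compare with *every* coincidence strategy. Each of $N$ detectors may reduce its data in any way to an event list of $B$ bits, and the lists may be combined in any way. The detectors have arbitrary orientations, their Gaussian noise may be correlated, and the $M$ overlapping templates may far outnumber the strain samples. For large $M$, and lists much shorter than the strain record, we obtain the optimal receiver operating characteristic (ROC) at small false alarm probability, with an error that tends to zero. No list retains useful information on a filter output below the level $\sqrt{2\ln(M/B)}$, and lists of threshold crossings with an explicit ranking statistic are optimal. We also solve the problem when the detectors may exchange messages. For co-aligned detectors, the previously reported advantage of the coherent strategy holds against all coincidence strategies with lists of the same length, but it disappears for moderately longer lists. For misaligned detectors every coincidence strategy loses a fixed fraction of the sensitive volume.

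## I. INTRODUCTION

Gravitational waves from inspiraling compact binaries are now observed routinely by networks of interferometers. A network raises the confidence of a detection and reaches sources too faint for any one instrument. How much is gained depends on how the data are combined.

The coherent strategy forms one statistic from the data of all the detectors [1,2]. In the coincidence strategy each detector first prepares its own list of candidate events, and the decision is based on the lists alone. Mukhopadhyay, Sago, Tagoshi, Dhurandhar, Takahashi and Kanda [3] compared the two for a pair of identical, co-located and co-aligned detectors. With formulae calibrated by simulations, they found the coherent statistic to be considerably better than the rule that demands a threshold crossing in both detectors. They expected a larger difference for misaligned detectors.

The treatment of correlated noise was refined in [4]. Separated detectors were studied in [5], where an "enhanced" coincidence rule recovered most of the difference. Macleod, Harry and Fairhurst [6] estimated the loss for larger networks by discarding the signal-to-noise ratio (SNR) of detectors below threshold. Modern pipelines rank coincidences by time, phase and amplitude consistency [7], or follow up single-detector triggers coherently [8]. Each of these works evaluates chosen rules. They leave open whether the loss belongs to the coincidence strategy itself, or whether better lists and better rankings could remove it.

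Related questions arise in distributed detection. Thresholding the local likelihood ratio is optimal for independent sensors that can only send or withhold an observation [9]. General bounds on communication were obtained in [10,11]. Amiraz, Krauthgamer and Nadler [12] analyzed threshold lists for orthogonal signals in independent noise, and left open whether their tradeoff between SNR and communication is optimal.

In this paper we find the optimal ROC over all coincidence strategies with a given list length, in the limit of a large search. We do the same for hierarchical strategies, in which the detectors exchange messages. The main new results are the upper bounds for these two classes, which hold for overlapping templates and correlated noise, and the optimal list statistic for correlated noise. No fitted number of independent templates or window size enters.

Section II describes the signal and the template bank. Section III defines the strategies and proves the main theorem. Section IV verifies its hypotheses for post-Newtonian (PN) templates and compares the ROC curves. Section V summarizes the results and their limitations.

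## II. NETWORK SIGNAL

### A. The signal and the noise

We represent the whitened data of detector $I=1,\dots,N$ by their Fourier transform $x^I$ on a band $[f_l,f_u]$. The complex scalar product $\langle\cdot,\cdot\rangle$ is linear in its second argument. The data are

$$x^I=a_I s^I_\theta+n^I. \tag{2.1}$$

The templates $s^I_\theta$ have unit norm. The index $\theta$ takes $M$ values and labels the coalescence time, the intrinsic parameters and the time delays. The amplitudes $a\in\mathbb C^N$ contain the distance, the phase and the antenna patterns. In the absence of a signal $a=0$.

The noise is circular complex Gaussian, with

$$\mathbb E\,\langle s,n^I\rangle\overline{\langle s',n^J\rangle}=2R_{IJ}\langle s,s'\rangle . \tag{2.2}$$

The matrix $R$ is real and positive definite, with unit diagonal. Correlated detectors are assumed to share a site and a noise spectrum, so $s^I_\theta=s^J_\theta$ whenever $R_{IJ}\ne0$. Uncorrelated detectors may have any locations and spectra.

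A source population is a joint distribution of $(\theta,a)$, with marginal probabilities $\pi_\theta$. The detection probability $P_{DE}$ is averaged over the population. The false alarm probability of the whole search is required to be at most $\alpha$.

### B. The template bank

Put $L=\ln M$. We let $M\to\infty$ with $N$, $R$ and two constants $c,\beta>0$ fixed, under the following hypotheses.

- **(H1)** For a number $N_s$ and each $I$, the operator norm of $M^{-1}\sum_\theta s^I_\theta s^{I\dagger}_\theta$ is at most $1/N_s$.
- **(H2)** Each $\theta$ has at most $L^c$ *neighbours*, meaning indices $\theta'$ with $\max_I|\langle s^I_\theta,s^I_{\theta'}\rangle|>L^{-4}$.
- **(H3)** $\pi_\theta\le L^c/M$. The distribution of $a$ given $\theta$ is arbitrary.
- **(H4)** The list length $B$, in bits, satisfies $M^\beta\le B\le N_sM^{-\beta}$, and $\alpha\ge M^{-c}$.

Section IV A proves (H1) and (H2) for inspiral banks. There $N_s$ is the observation time multiplied by an effective bandwidth, so it counts strain samples. Necessarily $N_s\le M$, but $M$ may be a large power of $N_s$. The upper limit on $B$ excludes "lists" that simply reproduce the strain.

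### C. Complex correlations and network statistics

The complex correlations are $C^I_\theta=\langle s^I_\theta,x^I\rangle$. At the true template, $C_\theta\in\mathbb C^N$ is Gaussian with mean $a$, and its real and imaginary parts each have covariance $R$. We define a network threshold and a list threshold,

$$u=\sqrt{2\ln(M/\alpha)},\qquad v=\sqrt{2\ln(M/B)} . \tag{2.3}$$

Both are of order $\sqrt L$ by (H4).

The coherent statistic of a vector $z\in\mathbb C^N$ is $\rho(z)=(z^\dagger R^{-1}z)^{1/2}$. It satisfies $\rho(z)\ge\max_I|z_I|$. For a set $S$ of detectors let

$$\rho_S(z)=\min\{\rho(z'):\ z'_I=z_I\ (I\in S),\ \ |z'_I|\le v\ (I\notin S)\}. \tag{2.4}$$

The *list statistic* is $\rho_{\rm list}(z)=\rho_{S(z)}(z)$, where $S(z)=\{I:|z_I|>v\}$. It is the smallest coherent statistic compatible with the threshold crossings.

For uncorrelated noise, $\rho_{\rm list}^2=\sum_{I\in S(z)}|z_I|^2$, the thresholded sum used in [6]. With correlated noise the absence of a trigger can also be evidence for a signal. For example, if $N=2$, $R_{12}=\epsilon\ge0$ and only detector 1 crosses the threshold, then

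$$\rho_{\rm list}^2=|z_1|^2+\frac{[\max(\epsilon|z_1|-v,\,0)]^2}{1-\epsilon^2}.$$

## III. THE STRATEGIES AND THEIR FALSE ALARM AND DETECTION PROBABILITIES

We consider three classes of strategies. All may use shared random numbers and unlimited computation.

- **Coherent.** The decision is any function of all the data.
- **Coincidence.** Detector $I$ produces $B$ bits as any function of $x^I$. The decision is any function of these $N$ messages.
- **Hierarchical.** The detectors broadcast at most $NB$ bits in total, in any number of rounds. Each bit depends on the sender's data and the earlier bits. The earlier bits determine who sends next, and the full transcript determines the decision.

The second class allows any vetoes, clustering, parameter windows and learned rankings that fit within $B$ bits per detector. The third also allows follow-up of triggers in the other detectors. With the classes we associate the regions

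$$
\begin{aligned}
\Omega_{\rm coh}&=\{z:\rho(z)>u\},\\
\Omega_{\rm coinc}&=\{z:\rho_{\rm list}(z)>u\},\\
\Omega_{\rm hier}&=\{z:\rho(z)>u,\ \max_I|z_I|>v\}.
\end{aligned}\tag{3.1}
$$

**Theorem.** *Assume (H1)–(H4). In each class, the largest detection probability at false alarm probability at most $\alpha$ is*

$$P^*_{DE}=\Pr(C_\theta\in\Omega)+O(\eta+\sqrt\alpha),\qquad \eta=\frac{(\ln L)^2}{\sqrt L}. \tag{3.2}$$

*Here $\theta$ is the true template and $\Omega$ is the region of that class. The implied constant depends only on $N,R,c,\beta$. The value is attained, within this error, by explicit strategies that do not use the population.*

The coherent case is a form of the classical Gaussian detection boundary [13]. We treat it first because the other two cases build on it. Three preparations are common to all cases.

*Margins.* We write $\lesssim$ for inequality up to a constant, and $O(L^{-\infty})$ for a quantity smaller than every power of $1/L$. Put

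$$\delta=(\ln L)^{3/2}/\sqrt L=o(\eta),\qquad u_\pm=u\pm\delta,\qquad v_\pm=v\pm\delta .$$

Since $u\delta$ and $v\delta$ are much larger than $\ln L$,

$$
\frac M\alpha e^{-u_+^2/2},\quad \frac\alpha M e^{u_-^2/2},\quad \frac MB e^{-v_+^2/2},\quad \frac BM e^{v_-^2/2}\quad\text{are all }O(L^{-\infty}). \tag{3.3}
$$

*Regular outputs.* Call $z$ regular if every $|z_I|$ differs from $v$, and every $\rho_S(z)$ differs from $u$, by more than $\eta$. The functions $\rho_S$ are Lipschitz in $z$ and in $v$. Hence changes of size $o(\eta)$ in a regular $z$, or in the thresholds, do not affect its membership of the regions (3.1).

Each $\rho_S$ is convex, vanishes at zero, and is at least $\max_{I\in S}|z_I|$. If $|\rho_S(z)-u|\le\eta$, multiplying the coordinates in $S$ by $1-3\eta/u$ therefore moves $z$ by $O(\eta)$ into the convex set $\{\rho_S<u-\eta\}$. So the irregular points lie in finitely many shells of width $O(\eta)$ around convex sets. In fixed dimension such a shell has Gaussian probability $O(\eta)$, uniformly over convex sets and hence over the mean [14]. Thus $C_\theta$ is regular with probability $1-O(\eta)$.

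*Smoothing.* The data orthogonal to the span of all the templates are independent of the remaining data and of the signal. We count them among the shared random numbers. Each $x^I$ then has complex dimension at most $NM$. For the upper bounds we split off a small part of the noise:

$$x=\sqrt{1-1/L}\;y+\xi/\sqrt L . \tag{3.4}$$

Here $\xi$ is standard white noise, independent of $y$ and independent between detectors. The data $y$ follow (2.1) and (2.2), with amplitudes $a/\sqrt{1-1/L}$ and correlation matrix

$$R'=\frac{R-\mathbb 1/L}{1-1/L}.$$

This matrix is positive definite for large $L$, has unit diagonal, and has the same zeros as $R$.

Write $y=(z,y_\perp)$, where $z_I=\langle s^I_\theta,y^I\rangle$ and $y^I_\perp=y^I-z_Is^I_\theta$. Given $\theta$, the residual $y_\perp$ is independent of $z$, and its distribution does not depend on $a$. Let $\varphi(y)$ be the probability that a given strategy announces a detection, conditional on $y$.

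If $C_\theta\notin\Omega$, then $|C_\theta|\lesssim\sqrt L$. In that case $|z-C_\theta|\lesssim\ln L/\sqrt L$, except on an event of probability $o(\eta)$. Also, $z$ is regular with probability $1-O(\eta)$. Therefore

$$P_{DE}\le\Pr(C_\theta\in\Omega)+O(\eta)+\mathbb E[\varphi(z,y_\perp);\mathcal E], \tag{3.5}$$

where $\mathcal E$ is the event that $z$ is regular and outside $\Omega$. Each upper bound reduces to estimating the last term.

### A. Coherent detection

Announce a detection if $\max_\theta\rho(C_\theta)>u_+$. In noise each $\rho^2$ has a $\chi^2$ distribution with $2N$ degrees of freedom. By (3.3), the false alarm probability is

$$O\big(ML^{N-1}e^{-u_+^2/2}\big)=\alpha\,O(L^{-\infty})\le\alpha . \tag{3.6}$$

Every regular $C_\theta\in\Omega_{\rm coh}$ is detected, so the value (3.2) is attained. The upper bound follows from a second moment argument.

**Lemma 1.** *Let a random vector $z'$ and an event $\mathcal E'$ be jointly independent of $y_\perp$ given $\theta$. Suppose that $\rho(z')\le u_-$ on $\mathcal E'$. Suppose also that, given $\theta$, the distribution of $z'$ restricted to $\mathcal E'$ has density $\lesssim L^{2N}$. Then*

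$$\mathbb E[\varphi(z',y_\perp);\mathcal E']\le\sqrt{2\alpha}+O(L^{-\infty}).$$

*Proof.* Let $g_\theta$ be the ratio of this restricted density to the noise density of $z$. Regard it as a function of $y$, through the outputs at template $\theta$. With $\mathbb E_0$ denoting the noise average, the quantity to be bounded is $\mathbb E_0[\varphi Z]$, where $Z=\sum_\theta\pi_\theta g_\theta$.

We have $\mathbb E_0g_\theta\le1$. On the support of $g_\theta$, $z^\dagger R'^{-1}z\le u_-^2+O(1)$. So $g_\theta\le K_1$ for a number $K_1\ge1$ with $K_1=(M/\alpha)O(L^{-\infty})$. Neighbouring pairs contribute at most $K_1L^{2c}/M$ to $\mathbb E_0Z^2$.

For any other pair, the cross-covariance of the two output vectors is $2R'\,\mathrm{diag}(\langle s^I_\theta,s^I_{\theta'}\rangle)$. The two matrices commute, so all canonical correlations are at most $r=L^{-4}$. For such Gaussian vectors, hypercontractivity [15] gives

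$$\mathbb E_0\,g_\theta g_{\theta'}\le\|g_\theta\|_{1+r}\|g_{\theta'}\|_{1+r}\le K_1^{2r}\le2 .$$

Since $\mathbb E_0\varphi^2\le\alpha$, we obtain $(\mathbb E_0\varphi Z)^2\le\alpha(2+K_1L^{2c}/M)=2\alpha+O(L^{-\infty})$. ∎

Taking $z'=z$ and $\mathcal E'=\mathcal E$ in (3.5) proves the coherent case.

### B. Coincidence detection

#### 1. Threshold lists

A detector that finds $\max_\theta|C^I_\theta|>u_+$ sends an alarm, and a detection is announced. Otherwise it lists all $\theta$ with $|C^I_\theta|>v_+$, together with $C^I_\theta$ to accuracy $1/L$. If there are more than $B/L^2$ entries, it sends an overflow flag instead. An entry takes $O(L)$ bits, so the message fits in $B$ bits.

If there is neither an alarm nor an overflow, announce a detection when, for some $\theta$, *every* output vector compatible with the lists has $\rho>u_+$. An overflow without an alarm gives no detection. Every announcement implies $\max_\theta\rho(C_\theta)>u_+$, so (3.6) bounds the false alarm probability.

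If $\max_I|a_I|>L$, an alarm occurs with probability $1-O(L^{-\infty})$. Otherwise the signal shifts the output of each non-neighbouring template by at most $L^{-3}$. The expected number of entries is then at most

$$L^c+2Me^{-v_+^2/2}=B\,O(L^{-\infty}),$$

so overflow has probability $O(L^{-\infty})$. Without overflow, every regular $C_\theta\in\Omega_{\rm coinc}$ is detected. The value (3.2) is therefore attained.

#### 2. What a short message can retain

The difficulty in the upper bound is that the templates overlap. One bit might say something about many filter outputs at once. The next lemma limits this effect, by showing that the templates with large outputs do not concentrate along any direction in data space. Its proof is a two-stage version of Rudelson's self-bounding argument [16].

**Lemma 2.** *Fix a detector, omit its index, and let $y$ be white noise. Put*

$$K=e^{v_-^2/2},\qquad G_\theta=\min\big(e^{|\langle s_\theta,y\rangle|^2/2},K\big),\qquad F=\frac1M\sum_\theta G_\theta\,s_\theta s_\theta^\dagger .$$

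*Then*

$$\mathbb E\|F\|\lesssim\frac{L^3}{N_s}+\frac{L^{c+6}K}{M}=\frac{O(L^{-\infty})}{B}. \tag{3.7}$$

*Proof.* Let $H$ be a Lipschitz function of a standard Gaussian vector, with values in the Hermitian $m\times m$ matrices. The Maurey–Pisier inequality [17] states that

$$\mathbb E\|H-\mathbb EH\|\le\frac\pi2\,\mathbb E\Big\|\sum_k\nu_k\,\partial_kH\Big\|,$$

where the $\nu_k$ are new independent standard normal variables. For fixed Hermitian matrices, $\mathbb E\|\sum_k\nu_kA_k\|\le\sqrt{2\ln(2m)}\,\|\sum_kA_k^2\|^{1/2}$ [18]. For $m\le NM$ these combine to give

$$\mathbb E\|H\|\le\|\mathbb EH\|+O(\sqrt L)\ \mathbb E\Big\|\sum_k(\partial_kH)^2\Big\|^{1/2}. \tag{3.8}$$

The variable $|\langle s_\theta,y\rangle|^2/2$ is a unit exponential, so $\mathbb EG_\theta=1+\ln K\le1+L$. By (H1), $\|\mathbb EF\|\le(1+L)/N_s$. The gradient of $G_\theta$ is a complex multiple of $s_\theta$, of length at most $\sqrt{2L}\,G_\theta$. Define

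$$r_{\theta\theta'}=|\langle s_\theta,s_{\theta'}\rangle|,\qquad Q_\theta=\langle s_\theta,Fs_\theta\rangle=\frac1M\sum_{\theta'}G_{\theta'}r^2_{\theta\theta'},$$

and put $m_F=\mathbb E\|F\|$ and $m_Q=\mathbb E\max_\theta Q_\theta$. Both are finite.

For a unit vector $e$, write $e_\theta=|\langle s_\theta,e\rangle|$. Then

$$\Big\langle e,\sum_k(\partial_kF)^2e\Big\rangle\le\frac{2L}{M^2}\sum_{\theta,\theta'}G_\theta G_{\theta'}r_{\theta\theta'}^2e_\theta e_{\theta'}\le2L\,\|F\|\max_\theta Q_\theta ,$$

where we used $2e_\theta e_{\theta'}\le e_\theta^2+e_{\theta'}^2$. Equation (3.8) gives $m_F\lesssim L/N_s+L\sqrt{m_Fm_Q}$, and hence

$$m_F\lesssim L/N_s+L^2m_Q . \tag{3.9}$$

Next put $\kappa=KL^c/M$. The Cauchy–Schwarz inequality, followed by a split into neighbours and non-neighbours, gives

$$|\nabla Q_\theta|^2\le2L\,\|F\|\,\frac1M\sum_{\theta'}G_{\theta'}r^4_{\theta\theta'}\le2L\,\|F\|\,\big(L^{-8}\|F\|+\kappa\big).$$

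Applying (3.8) to the diagonal matrix with entries $Q_\theta$, we get

$$m_Q\lesssim L/N_s+L^{-3}m_F+L\sqrt{\kappa m_F}.$$

Substitution in (3.9) yields $m_F\lesssim L^3/N_s+m_F/L+L^3\sqrt{\kappa m_F}$. For large $L$ this implies $m_F\lesssim L^3/N_s+L^6\kappa$. The last equality in (3.7) follows from (H4) and (3.3). ∎

Now fix the shared random numbers; the estimates below are uniform in them. Let $W$ be any function of $x$ with at most $2^{NB}$ values $\omega$. Define the unit vector

$$\Psi(y)=\big(\sqrt{p_\omega(y)}\big)_\omega,\qquad p_\omega(y)=\Pr(W=\omega\mid y).$$

The distance $\|\Psi(y)-\Psi(y')\|$ bounds the total variation distance between the two distributions of $W$.

Fix a detector $I$, and let $d_\theta$ be the network vector with components $d^J_\theta=R'_{JI}s^I_\theta$. For pure noise $y$, the vector $y^\circ=y-z_Id_\theta$ is independent of $z_I$. Put

$$\Psi_\theta(\zeta)=\Psi(y^\circ+\zeta d_\theta),\qquad \mathbb D=\{\zeta\in\mathbb C:|\zeta|\le v_-\}.$$

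Thus $\Psi_\theta(\zeta)$ describes the message when the output of detector $I$ at template $\theta$ is set to $\zeta$. The next lemma says that the message cannot tell values in $\mathbb D$ apart.

**Lemma 3.** *Let $\theta$ have distribution $\pi$. Let $\zeta_1,\zeta_2$ be random variables, possibly dependent on each other. Suppose that each has conditional density at most $L^2$ on $\mathbb D$, given $(\theta,y^\circ)$. Then*

$$\mathbb E\big[\|\Psi_\theta(\zeta_1)-\Psi_\theta(\zeta_2)\|^2;\ \zeta_1,\zeta_2\in\mathbb D\big]=O(L^{-\infty}).$$

*Proof.* We first derive the Fisher information bound of [11] in the form needed here. By (3.4), $\nabla p_\omega=\sqrt{L-1}\,p_\omega\mu_\omega$, where $\mu_\omega=\mathbb E[\xi\mid W=\omega,y]$. Jensen's inequality gives

$$e^{|\mu_\omega|^2}\le\mathbb E[e^{\mu_\omega\cdot\xi}\mid W=\omega,y]\le e^{|\mu_\omega|^2/2}/p_\omega .$$

Hence $|\mu_\omega|^2\le2\ln(1/p_\omega)$, and for every $y$,

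$$\sum_\omega|\nabla\Psi_\omega|^2\le\frac L2\sum_\omega p_\omega\ln\frac1{p_\omega}\le NBL .$$

Let $q_\omega=\sum_JR'_{JI}\nabla_{y^J}\Psi_\omega$. These vectors do not depend on $\theta$, and $\sum_\omega|q_\omega|^2\le N^2BL$. Moreover $\|\nabla_\zeta\Psi_\theta\|^2=\sum_\omega|\langle s^I_\theta,q_\omega\rangle|^2$.

On $\mathbb D$ the noise density of $z_I$ equals $1/(2\pi G_\theta)$. By (H3) and Lemma 2,

$$
\begin{aligned}
\sum_\theta\pi_\theta\,\mathbb E\int_{\mathbb D}\|\nabla_\zeta\Psi_\theta\|^2d^2\zeta&\le2\pi L^c\ \mathbb E_0\sum_\omega\langle q_\omega,Fq_\omega\rangle\\
&\le2\pi N^2L^{c+1}B\ \mathbb E\|F\|=O(L^{-\infty}).
\end{aligned}
$$

Let $\bar\Psi_\theta$ be the average of $\Psi_\theta$ over the disc. The Poincaré inequality bounds $\int_{\mathbb D}\|\Psi_\theta-\bar\Psi_\theta\|^2$ by $O(L)$ times $\int_{\mathbb D}\|\nabla_\zeta\Psi_\theta\|^2$. The density bound then gives

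$$\mathbb E\big[\|\Psi_\theta(\zeta_i)-\bar\Psi_\theta\|^2;\ \zeta_i\in\mathbb D\big]=O(L^{-\infty}),\qquad i=1,2 .$$

The triangle inequality completes the proof. ∎

#### 3. The upper bound

We replace $z$ by a vector $z'$ that produces almost the same messages and is too weak to detect. On $\mathcal E$ let $S=S(z)$. Then $\rho_S(z)<u-\eta$, and $z_I\in\mathbb D$ for $I\notin S$.

Take the unique minimizer in (2.4). Shrink each of its coordinates outside $S$, if necessary, to modulus $v_--1/L$. Add to each of those coordinates an independent variable uniform on a disc of radius $1/L$. The resulting vector $z'$ satisfies

$$z'_I=z_I\ \ (I\in S),\qquad z'_I\in\mathbb D\ \ (I\notin S),\qquad \rho(z')\le u-\eta+O(\delta)\le u_- .$$

For each of the $2^N$ choices of $S$, the coordinates in $S$ have bounded density. Each other coordinate has conditional density at most $L^2$. So Lemma 1 applies to $z'$.

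Given $y$ and the shared random numbers, the messages are independent, and the distribution of the $I$th depends only on $y^I=y^I_\perp+z_Is^I_\theta$. For $I\in S$ the replacement leaves this distribution unchanged. For $I\notin S$, apply Lemma 3 to that message, with $\zeta_1=z_I$ and $\zeta_2=z'_I$. Both variables are independent of $y_\perp$ given $\theta$.

Total variation distances add over independent messages. Therefore

$$\mathbb E[\varphi(z,y_\perp);\mathcal E]\le\mathbb E[\varphi(z',y_\perp);\mathcal E]+O(L^{-\infty})\le\sqrt{2\alpha}+O(L^{-\infty}).$$

With (3.5), this proves the coincidence case.

### C. Hierarchical detection

To attain (3.2), broadcast the lists of Sec. III B 1, treating alarms and overflows as before. In a second round, every detector reports its rounded output at every listed template. Announce a detection if the reports certify $\rho>u_+$ at one of them. This takes $O(B/L)$ bits and obeys (3.6). Barring overflow, it detects every regular $C_\theta\in\Omega_{\rm hier}$.

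For the upper bound, let $z^0$ be an independent noise output, so that $(z^0,y_\perp)$ is pure noise. We discard the event that $z^0\notin\mathbb D^N$ or $\rho(z^0)>u_-$, which has probability $O(L^{-\infty})$. On $\mathcal E$, put $z'=z$ if $\rho(z)\le u$. Otherwise $z\in\mathbb D^N$, and we put $z'=z^0$. Lemma 1 applies to this $z'$.

It remains to show that $z$ and $z^0$ give almost the same transcript when both lie in $\mathbb D^N$. Let $W$ be the transcript, and suppress the argument $y_\perp$. Define

$$z^{(I)}_J=z^0_J+R'_{JI}(z_I-z^0_I),\qquad h_I=\|\Psi(z^{(I)})-\Psi(z^0)\| .$$

Lemma 3, with $\zeta_1=z_I$ and $\zeta_2=z^0_I$, gives $\mathbb E[h_I^2;\,z,z^0\in\mathbb D^N]=O(L^{-\infty})$.

We now use the cut-and-paste argument of [19]. The set of data producing a given transcript is a product over the detectors, and the $\xi^J$ are independent. Hence $\Psi_\omega(z)=\prod_Jb_{J\omega}(z_J)$ with nonnegative factors.

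Fix $I$, and let $b=b_{I\omega}(z^0_I)$ and $b'=b_{I\omega}(z_I)$. Let $k$ and $k'$ be the products of the other factors at $z^0$ and at $z^{(I)}$. As vectors indexed by $\omega$, each of $bk$, $b'k$, $bk'$ and $b'k'$ has unit norm. Therefore

$$\sum_\omega(b-b')^2(k^2+k'^2)=4-2\sum_\omega bb'(k^2+k'^2)\le4-4\sum_\omega bb'kk'=2h_I^2 .$$

Let $\mathbb E'$ average over $\omega$ with weights $\Psi_\omega(z^0)^2$, and put $\ell_I=b'/b$ where the weight is nonzero. The last inequality gives $\mathbb E'(1-\ell_I)^2\le2h_I^2$. Consequently

$$\Psi(z^0)\cdot\Psi(z)=\mathbb E'\prod_I\ell_I\ge1-\sum_I\mathbb E'|1-\ell_I|\ge1-\sqrt2\sum_Ih_I .$$

So $\|\Psi(z)-\Psi(z^0)\|^2\le2\sqrt2\sum_Ih_I$. Replacing $z$ by $z'$ thus changes the last term of (3.5) by $O(L^{-\infty})$. Lemma 1 completes the proof of the theorem. ∎

## IV. APPLICATION TO INSPIRAL SEARCHES

### A. The template bank for the PN waveform

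On a fixed band with $f_l>0$, the restricted PN templates are

$$s^I_\theta(f)=w_I(f)\exp i\Big[2\pi f(t_c+\Delta_I)+\sum_k\lambda_k\chi_k(f)\Big]. \tag{4.1}$$

The $\Delta_I$ are the time delays. The profile $w_I$ is proportional to $f^{-7/6}$ divided by the noise amplitude spectrum, and we assume it is continuously differentiable.

For the 3PN phase of [3], the functions $\chi_k$ are

$$f^{-5/3},\quad f^{-1},\quad f^{-2/3},\quad f^{-1/3},\quad \ln f,\quad f^{1/3},\quad f^{1/3}\ln f,$$

and the masses determine the coefficients $\lambda$. We use only that $1$, $f$ and the $\chi_k$ are analytic and linearly independent. Aligned spins and tidal terms are therefore also covered.

Sample $t_c$ over a duration $T$ with step $\Delta t=1/[L(f_u-f_l)]$. Sample the delays with step $1/L$. Take for $\lambda$ a maximal $1/L$-separated subset of the region to be searched. This region may grow with $T$.

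For fixed $\lambda$ and delays, Bessel's inequality for Fourier series gives

$$\sum_{t_c}|\langle s^I_\theta,x\rangle|^2\le\frac{\max w_I^2}{\Delta t}\,\|x\|^2 .$$

Averaging over the bank proves (H1), with $N_s=T/\max_{I,f}w_I(f)^2$.

The overlap of two templates has the form $\int w_I^2e^{iX\phi}df$. Here $X$ is the distance between their parameters $(t_c+\Delta_I,\lambda)$, and $\phi$ is a combination of $2\pi f$ and the $\chi_k$ with a unit coefficient vector. Every such $\phi$ is analytic and nonconstant, so at each frequency some derivative of positive order is nonzero.

By compactness, the band splits into boundedly many intervals on each of which one derivative $\phi^{(j)}$, $1\le j\le j_0$, is bounded away from zero, uniformly in $\phi$. Van der Corput's lemma [20] bounds the integral over such an interval by $O(X^{-1/j})$; for $j=1$ this is integration by parts. Neighbours therefore have $X\lesssim L^{4j_0}$. Their number is at most a power of $L$, which proves (H2).

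Hypothesis (H3) holds when the coalescence times are uniform and no $\lambda$ cell exceeds the average cell probability by more than a power of $L$.

Signals need not lie exactly on the grid. Each normalized waveform is within $O(1/L)$ of a template. For $|a|\lesssim\sqrt L$, replacing it by that template changes the distribution of the data by $O(L^{-1/2})$ in total variation. This is within the error in (3.2).

In the rest of this section we assume (H4) and let $\alpha\to0$.

### B. The ROC curves for co-aligned detectors

Consider the network of [3], with $N=2$, $a_1=a_2$, $|a_I|=\mathcal A$ and $R_{12}=\epsilon\in[0,1)$. Write

$$v_*=u\sqrt{(1+\epsilon)/2},\qquad\mathcal A=v_*+x,\qquad v=v_*+b ,$$

with real $x$ and $b$ fixed. Let $\nu_1,\nu_2$ be standard normal variables with correlation $\epsilon$. Up to terms that vanish in probability,

$$|C^I_\theta|=v_*+x+\nu_I,\qquad\rho(C_\theta)=u+\frac{2x+\nu_1+\nu_2}{\sqrt{2(1+\epsilon)}} .$$

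If only one detector crosses $v$, then $\rho_{\rm list}$ equals its output modulus and is below $u$, with probability tending to one. With $\Phi$ the standard normal distribution function, the theorem gives

$$P^*_{\rm coh}\to\Phi\Big(x\sqrt{\tfrac2{1+\epsilon}}\Big), \tag{4.2}$$

$$P^*_{\rm coinc}\to\Pr\big(x+\nu_1>b,\ \ x+\nu_2>b,\ \ 2x+\nu_1+\nu_2>0\big). \tag{4.3}$$

At $b=0$ the last condition in (4.3) is redundant, and we recover the rule that demands a crossing in both detectors. For $\epsilon=0$ this corresponds to $B=\sqrt{\alpha M}$, the list length of that rule up to powers of $L$. *At this list length no other coincidence strategy does better.*

For $\epsilon=b=0$ the two curves are $\Phi(\sqrt2x)$ and $\Phi(x)^2$. Their ratio is 2 at $x=0$ and about 3.1 at $x=-1$, in line with the factors of 2 to 4 reported in [3]. For general $\epsilon$ and $x=b=0$, the coherent value is $1/2$ and the best coincidence value is $1/4+(\arcsin\epsilon)/2\pi$. For $N$ uncorrelated detectors with $v=u/\sqrt N$ and $\mathcal A=v+x$, the same calculation gives $\Phi(\sqrt Nx)$ and $\Phi(x)^N$.

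As $b\to-\infty$, however, (4.3) tends to (4.2). Lowering the threshold by a fixed amount $|b|$ lengthens the lists by a factor at most $e^{|b|v_*}=M^{o(1)}$. For co-aligned detectors, this modest increase makes the gap as small as desired.

### C. Misaligned detectors and distributed sources

Take uncorrelated noise and suppose that $v/u\to\sigma\in(0,1)$. Write $a=uE/D$. The vector $E\in\mathbb C^N$ contains the complex antenna patterns, weighted by the detector sensitivities. The distance $D$ is measured in units that absorb the factor $u$. Let the sources be isotropically oriented and uniformly distributed in a ball of radius larger than $\max|E|$.

Since $C_\theta/u\to E/D$ in probability, each class detects sources out to a definite range. Order the moduli of the components as $E_{(1)}\ge\dots\ge E_{(N)}$. Equation (3.1) gives

$$
\begin{aligned}
D_{\rm coh}&=|E|,\\
D_{\rm hier}&=\min\{|E|,\ E_{(1)}/\sigma\},\\
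D_{\rm coinc}&=\max_k\ \min\Big\{\big(E_{(1)}^2+\dots+E_{(k)}^2\big)^{1/2},\ E_{(k)}/\sigma\Big\}.
\end{aligned}\tag{4.4}
$$

By dominated convergence, the optimal sensitive volume $V$ of each class is proportional to the orientation average of the cube of its range.

The inequality $D_{\rm coinc}<D_{\rm coh}$ holds exactly when $0<|E_I|<\sigma|E|$ for some detector. For identical co-aligned detectors with $\sigma\le N^{-1/2}$, this never occurs.

Suppose instead that two detectors, say 1 and 2, have linearly independent antenna vectors $(F_+,F_\times)$ for some sky direction. An edge-on binary in that direction, with a suitable polarization angle, has $E_1=0$ and $E_2\ne0$. By continuity, $|E_1|<\sigma|E|$ on an open set of orientations. By analyticity, $E_1\ne0$ almost everywhere. Hence

$$V_{\rm coinc}/V_{\rm coh}<1\qquad\text{for every }\sigma>0 . \tag{4.5}$$

This proves a precise form of the expectation in [3], for all coincidence strategies at once. Misalignment causes a loss of volume even at list lengths for which co-aligned detectors lose none.

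As an illustration, take $N=2$ and an idealized population with $E$ uniform on a sphere in $\mathbb C^2$. Then $t=E_{(2)}^2/|E|^2$ is uniform on $[0,1/2]$. For $\sigma^2\le1/2$,

$$
\begin{aligned}
\frac{V_{\rm coinc}}{V_{\rm coh}}&=2\int_0^{1/2}\max\{1-t,\ \min(1,t/\sigma^2)\}^{3/2}\,dt\\
&=1-2\sigma^2+\frac45\Big[1+\sigma^2-(1+\sigma^2)^{-3/2}\Big].
\end{aligned}
$$

This ratio is about 0.93 at $\sigma=1/2$ and 0.76 at $\sigma=1/\sqrt2$.

Finally, $E_{(1)}\ge|E|/\sqrt N$ always. Thus $V_{\rm hier}=V_{\rm coh}$ for every network geometry when $\sigma\le N^{-1/2}$.

## V. CONCLUSION

We have determined the optimal limiting ROC curves of the coherent, coincidence and hierarchical strategies. Where earlier comparisons concerned particular rules, Eq. (3.2) bounds every way of preparing and combining lists of a given length, and the bound is attained. It holds for any number of detectors, any orientations, correlated noise and overlapping inspiral templates.

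The unavoidable loss in a coincidence search comes from filter outputs below $\sqrt{2\ln(M/B)}$, which no encoding preserves. For co-aligned detectors, somewhat longer lists remove this loss. For misaligned detectors it persists throughout the range (H4). One round of follow-up then achieves all that any number of rounds could achieve.

The theorem is asymptotic and its error term decreases slowly, so it does not certify numerical efficiencies for a search of present size. Refinements that change the false alarm rate only by powers of $\ln M$, such as phase consistency tests in uncorrelated noise, fall within that error, although they matter in practice. We have also assumed Gaussian noise, frequency-independent correlations, and lists much shorter than the strain record. Sharper finite-size bounds and frequency-dependent correlations are natural next steps.
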